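\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Analytic free boundaries for the fractional Fisher-KPP equation]{The fractional Fisher-KPP equation with free boundaries: measure data and analyticity}
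\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary model with diffusion $(-\Delta)^s$, $0<s<1$, for which Chen, Du and Ni recently proved global existence and uniqueness with continuous initial data. We first extend their theorem to integrable data and, under a sharp growth condition on the reaction term, to all finite nonnegative measures, including a point mass whose initial range is a single point. The solution depends Lipschitz continuously on the data.

We then prove that, for every $s\in(0,1)$, the free boundaries are $C^\infty$ at all positive times if the reaction term is smooth, and real analytic if it is analytic. The proof rests on a Schauder estimate in expanding domains and on two ways of straightening the boundaries, one for $s\ge\frac12$ and one for $s<\frac12$. Finally, we determine the exact order to which the density vanishes at the fronts.
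\end{abstract}

\maketitle

\section{Introduction}

Populations whose individuals make occasional long jumps are often modelled by the fractional Laplacian
\[
(-\Delta)^sv(x)=c_{1,s}\,{\rm p.v.}\!\int_\R\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,\qquad 0<s<1,
\]
normalised to have symbol $|\xi|^{2s}$. This paper concerns the free boundary problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu+d(-\Delta)^su=f(t,x,u), & t>0,\ x\in(g(t),h(t)),\\[2pt]
u(t,x)=0, & t>0,\ x\notin(g(t),h(t)),\\[2pt]
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}\frac{u(t,x)}{|x-y|^{1+2s}}\,dy\,dx, & t>0,\\[8pt]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}\frac{u(t,x)}{|x-y|^{1+2s}}\,dy\,dx, & t>0,\\[8pt]
g(0)=g_0,\quad h(0)=h_0,\quad u(0,\cdot)=u_0,
\end{cases}
\end{equation}
with $d,\mu>0$. Here $u$ is the density of a species and $[g(t),h(t)]$ is its range. Each front advances at a rate proportional to the mass that jumps across it. The same law with an integrable kernel was introduced in \cite{CDLL,CQW}, and its local counterpart is the Stefan-type model of \cite{DL}.

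The theory of \eqref{P} begins with the work of Chen, Du and Ni \cite{CDN1}. Their Theorem 1.1 gives a unique global classical solution when $g_0<h_0$, the function $u_0\gneqq0$ is continuous and vanishes outside $(g_0,h_0)$, and $f$ satisfies {\bf(F1)} below, is H\"older continuous in $(t,x)$, and is nonpositive for large $u$. They also prove a spreading-vanishing dichotomy, and they find the propagation rates in \cite{CDN2}. Our aim is to strengthen the well-posedness theorem, both in its hypotheses and in its conclusion.

\subsection{Regularity of free boundaries}
In the classical one-dimensional Stefan problem the free boundary is analytic \cite{Fr}. A general route to such results is to pass to a fixed domain, insert an artificial parameter by a change of time, and apply the implicit function theorem \cite{An,EPS}. For a regular integrable kernel and $f\equiv0$, regularity of the front follows from a bootstrap argument \cite[Proposition 2.3]{CQW}.

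For \eqref{P}, to our knowledge, nothing was known beyond the first derivative of $g$ and $h$. The authors of \cite{CDN1} point out that the available regularity theory did not allow the boundaries to be straightened. Two obstacles are visible. The flux is an integral of $u$ against a weight that is singular at the front, where $u$ is not smooth. Moreover, the usual change of variables creates a drift, which has the same order as the diffusion if $s=\frac12$ and higher order if $s<\frac12$.

The boundary behaviour of linear equations in moving domains has been studied in connection with obstacle problems. Solutions grow like the power $s$ of the distance when $s>\frac12$ \cite{Ku}. When $s=\frac12$ the exponent depends on the speed of the boundary; see \cite{FR2} and \cite[Appendix A]{FRS}. For a gain of boundary regularity in the fractional Stefan problem, which is a different model, see \cite{LV}.

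\subsection{Main results}
We use the following conditions on the Borel function $f:(0,\infty)\times\R\times[0,\infty)\to\R$. All constants are independent of $(t,x)$.
\begin{description}
\item[(F1)] $f(t,x,0)=0$, and for each $M>0$, $f$ is Lipschitz in $u\in[0,M]$.
\item[(F2)] $f(t,x,u)\le Lu$ for some $L\ge0$.
\item[(F3)] $f(t,x,u)-f(t,x,v)\le L(u-v)$ for $u\ge v\ge0$ and some $L\ge0$.
\item[(F4)] $|f(t,x,u)|\le C(u+u^p)$ for some $p\in[1,1+2s)$.
\end{description}
Under {\bf(F1)}, condition {\bf(F3)} implies {\bf(F2)}. It holds for every Fisher-KPP term, that is, whenever $f=f(u)$ and $f(u)/u$ is nonincreasing. We call $f$ \emph{smooth} (\emph{analytic}) if it extends to a $C^\infty$ (real analytic) function on a neighbourhood of its domain. Throughout, $\kappa:=d\,c_{1,s}$.

\begin{definition}\label{def}
Let $g_0\le h_0$ and let $u_0\neq0$ be a finite nonnegative Borel measure on $[g_0,h_0]$. A \emph{solution} of \eqref{P} is a triple $(u,g,h)$ with the following properties. The functions $g,h$ are continuous for $t\ge0$, take the values $g_0,h_0$ at $t=0$, and are differentiable with $g<h$ for $t>0$. The function $u\ge0$ is continuous in $(0,\infty)\times\R$, and $u(t,\cdot)\to u_0$ weakly as measures as $t\to0$. The first equation holds in distributions and the next three hold pointwise.
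\end{definition}

\begin{theorem}[Well-posedness]\label{T1}
Let $s\in(0,1)$, and let $g_0,h_0,u_0$ be as in Definition \ref{def}. Assume {\bf(F1)} and one of the following:
\begin{itemize}
\item[(a)] {\bf(F2)} holds and $u_0\in L^\infty$;
\item[(b)] {\bf(F3)} holds and $u_0\in L^1$;
\item[(c)] {\bf(F3)} and {\bf(F4)} hold.
\end{itemize}
Then \eqref{P} has a unique solution, defined for all $t>0$. For two solutions that fall under the same case, the quantity
\begin{equation}\label{excess}
\cE(t):=\int_\R(u_1-u_2)^+dx+\frac\kappa\mu\big[(h_1-h_2)^++(g_2-g_1)^+\big]
\end{equation}
satisfies $\cE(t)\le e^{\Lambda t}\cE(0)$ on every interval $[0,T]$. Here $\Lambda=L$ in cases {\rm(b)} and {\rm(c)}. In case {\rm(a)}, $\Lambda$ is the Lipschitz constant of $f$ on $[0,e^{LT}\max_i\|u_i(0)\|_\infty]$.
\end{theorem}

Case (a) covers all the data and nonlinearities of \cite[Theorem 1.1]{CDN1}, and by uniqueness the solutions coincide. The bound on $\cE$ is both a comparison principle and a Lipschitz dependence estimate. Remark \ref{R1} shows that neither the class of finite measures nor the range of $p$ can be enlarged in general. For $f=u(1-u)$, all $L^1$ data are admissible for every $s$, and all finite measures are admissible exactly when $s>\frac12$.

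Our principal result is the following. We write $\Omega_\infty=\{(t,x):t>0,\ g(t)<x<h(t)\}$.

\begin{theorem}[Analyticity]\label{T2}
Let $s\in(0,1)$, assume {\bf(F1)} and {\bf(F2)}, and let $(u,g,h)$ be any solution of \eqref{P}.
\begin{itemize}
\item[(i)] We have $h'>0>g'$ and $g,h\in C^{1,\beta}_{\rm loc}(0,\infty)$ for some $\beta=\beta(s)>0$.
\item[(ii)] If $f$ is smooth, then $g,h\in C^\infty(0,\infty)$.
\item[(iii)] If $f$ is analytic, then $g$ and $h$ are real analytic in $(0,\infty)$. For $s\ge\frac12$, $u$ is real analytic in $\Omega_\infty$. For $s<\frac12$, $u$ is real analytic in $t$ throughout $\Omega_\infty$, and in $(t,x)$ in $\Omega_\infty\cap\{x\notin[g_0,h_0]\}$.
\end{itemize}
\end{theorem}

The restriction $x\notin[g_0,h_0]$ cannot be removed (Remark \ref{R2}).

\begin{corollary}[Backward uniqueness]\label{C1}
If $f$ is analytic and satisfies {\bf(F1)} and {\bf(F2)}, then two solutions of \eqref{P} that agree at one positive time are identical.
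\end{corollary}

It is shown in \cite{CDN1} that $u$ is bounded by the power $s$ of the distance to the fronts. The next theorem shows that this is the true order only when $s>\frac12$. For $c>0$ put
\[
\gamma(c)=\begin{cases}s, & s>\frac12,\\ \frac12+\frac1\pi\arctan\frac cd, & s=\frac12,\\ 1, & s<\frac12.\end{cases}
\]

\begin{theorem}[Boundary behaviour]\label{T3}
Assume {\bf(F1)} and {\bf(F2)}, and let $(u,g,h)$ be any solution of \eqref{P}. For each compact $I\subset(0,\infty)$ there is $C>0$ such that
\[
C^{-1}\le\frac{u(t,x)}{(h(t)-x)^{\gamma(h'(t))}\,(x-g(t))^{\gamma(-g'(t))}}\le C\quad\text{for } t\in I,\ g(t)<x<h(t).
\]
\end{theorem}

The key linear result is Proposition \ref{schauder}, which gains exactly $2s$ derivatives up to the moving boundary, in spaces on which the flux is bounded. For $s\ge\frac12$ these spaces have a source term of negative order, and so they absorb the drift. For $s<\frac12$ we avoid the drift altogether. Since the fronts are strictly monotone, they can be matched with nearby fronts by a change of the space variable that does not depend on time. We then use the localised parameter trick of \cite{An,EPS}.

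From \cite{CDN1} we take the approximation by step domains, the fixed point scheme for continuous data, and the use of a conserved quantity for uniqueness. We include these arguments in the form that we need. Section 2 treats the linear problem. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Linear problem with given curved boundaries}

Write $A=d(-\Delta)^s$ and $\cH=\partial_t+A$. In this section $g,h\in C([t_0,T])$ are given, with $g$ nonincreasing, $h$ nondecreasing and $g(t_0)<h(t_0)$. Set
\[
\cO_t=(g(t),h(t)),\quad \Omega=\{(t,x):t_0<t\le T,\ x\in\cO_t\},\quad \rho(t,x)={\rm dist}(x,\R\setminus\cO_t),
\]
\[
J_+[v](t)=\frac1{2s}\int_{\cO_t}\frac{v(t,x)\,dx}{(h(t)-x)^{2s}},\qquad
J_-[v](t)=\frac1{2s}\int_{\cO_t}\frac{v(t,x)\,dx}{(x-g(t))^{2s}}.
\]
The free boundary conditions in \eqref{P} read $h'=\mu J_+[u]$ and $g'=-\mu J_-[u]$. Differential equations and inequalities are understood in distributions.

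We use two known results. First, $P_t=e^{-tA}$ is convolution with a smooth probability density bounded by $Ct^{-1/(2s)}$. The Dirichlet semigroup $P^\cO_t\le P_t$ of an interval $\cO$ is strongly continuous on $C_0(\cO)$. It has a positive continuous kernel that increases with $\cO$, and
\begin{equation}\label{surv}
P_t^\cO1(x)\le C(s,d)\,t^{-1/2}\,{\rm dist}(x,\partial\cO)^s\quad\text{for all }t>0.
\end{equation}
The bound follows from \cite[Theorem 1.1]{CKS} for a half-line, by scaling and domain monotonicity. Second, by \cite[Theorem 1.3]{FR1}, a globally bounded solution of $\cH w=F\in L^\infty$ in a cylinder is H\"older continuous in smaller cylinders with the same top, with norm at most $C(\|w\|_\infty+\|F\|_\infty)$. We call this the \emph{interior estimate}.

\subsection{Existence and balance of mass}

\begin{lemma}[Maximum principle]\label{mp}
Let $D$ be a bounded relatively open subset of $(t_0,T]\times\R$, and let $w$ be bounded and continuous on $[t_0,T]\times\R$. If $\cH w\le\Lambda|w|$ in $D$ and $w\le0$ outside $D$, then $w\le0$.
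\end{lemma}

\begin{proof}
Replacing $D$ by $D\cap\{w>0\}$ and $w$ by $e^{-\Lambda t}w$, we may take $\Lambda=0$. Suppose that $w$ is positive somewhere. For small $\delta>0$ the function $w-\delta/(T-t)$ has a positive supremum, and it is at least half of this supremum only on a compact subset of the interior of $D$. If $w_\eps$ is a sufficiently fine mollification of $w$, then $w_\eps-\delta/(T-t)$ attains its maximum on that set. There $\partial_tw_\eps>0$ and $Aw_\eps\ge0$, which contradicts $\cH w_\eps\le0$.
\end{proof}

\begin{lemma}\label{lin}
Let $F\in L^\infty(\Omega)$, and let $w_0\in C(\R)$ vanish outside $\cO_{t_0}$. There is a unique $w\in C([t_0,T]\times\R)$ with $\cH w=F$ in $\Omega$, $w(t_0)=w_0$, and $w(t,x)=0$ for $x\notin\cO_t$. It satisfies
\begin{gather}
|w(t)|\le P^{\cO_t}_{t-t_0}|w_0|+\int_{t_0}^tP^{\cO_t}_{t-r}|F(r)|\,dr,\label{duh}\\
|w|\le C\rho^s\big[(t-t_0)^{-1/2}\|w_0\|_\infty+(t-t_0)^{1/2}\|F\|_\infty\big],\label{bd1}\\
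|w|\le C\Lambda^{-1/2}\rho^s\,\|F+\Lambda w\|_\infty\quad\text{for every }\Lambda>0,\text{ if }w_0=0,\label{bd2}
\end{gather}
with $C=C(s,d)$. Also $w(t)\to w_0$ uniformly as $t\to t_0$, at a rate depending only on $w_0$, $\cO_{t_0}$ and $\|F\|_\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{mp}. By linearity, assume $w_0,F\ge0$, and extend $F$ by zero. As in \cite[Section 2]{CDN1}, take the $n$-th dyadic partition $\{t_i\}$ of $[t_0,T]$, and solve successively on $(t_i,t_{i+1}]\times\cO_{t_i}$ by Duhamel's formula. By domain monotonicity the resulting functions $w_n$ increase with $n$, satisfy \eqref{duh}, and lie above $P^{\cO_{t_0}}_{t-t_0}w_0$.

Their limit $w$ solves the equation, and it is continuous in $\Omega$ by the interior estimate. Estimates \eqref{duh} and \eqref{surv} give \eqref{bd1}, and hence continuity at the lateral boundary. At $t=t_0$ we use
\[
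P^{\cO_{t_0}}_{t-t_0}w_0\le w(t)\le P_{t-t_0}w_0+(t-t_0)\|F\|_\infty.
\]
Finally, \eqref{bd2} is \eqref{duh} for $e^{\Lambda t}w$, combined with \eqref{surv} and $\int_0^\infty e^{-\Lambda r}r^{-1/2}dr=C\Lambda^{-1/2}$.
\end{proof}

\begin{lemma}[Balance of mass]\label{bal}
Let $g,h$ be Lipschitz. Suppose that $w$ is continuous, $|w|\le C\rho^s$, and $\cH w\ge F\in L^\infty$ in $\Omega$. If $\psi\ge0$ is smooth and bounded together with its derivatives, then
\begin{equation}\label{balance}
\frac d{dt}\int_\R w\psi\,dx\ge\int_{\cO_t}(F\psi-wA\psi)\,dx-\kappa\int_{\cO_t}\int_{\R\setminus\cO_t}\frac{w(t,x)\psi(y)}{|x-y|^{1+2s}}\,dy\,dx.
\end{equation}
Equality holds if $\cH w=F$. For $\psi=1$ the last term is $-\kappa(J_+[w]+J_-[w])$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\zeta_\eps=\zeta(\frac{h(t)-x}\eps)\zeta(\frac{x-g(t)}\eps)$, and test the inequality with $\eta(t)\psi\zeta_\eps$, where $0\le\eta\in C_c^\infty(t_0,T)$. We have $\int|w\,\partial_t\zeta_\eps|\,dx\le C\eps^s$.

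Moreover $|A(\psi\zeta_\eps)|\le C\rho^{-2s}$ in $\Omega$. Where $\rho\le4\eps$ this follows from $|\partial_x^k(\psi\zeta_\eps)|\le C\eps^{-k}$, $k\le2$. Elsewhere it holds because $\zeta_\eps=1$ within distance $\rho/2$ of $x$. Finally, for $x\in\cO_t$,
\[
A(\psi\zeta_\eps)\to A(\psi1_{\cO_t})=A\psi+\kappa\int_{\R\setminus\cO_t}\frac{\psi(y)\,dy}{|x-y|^{1+2s}}.
\]
Since $\rho^{-s}$ is integrable, dominated convergence gives \eqref{balance}.
\end{proof}

\subsection{A Schauder estimate}
In this subsection we also assume that $g,h\in C^1([t_0,T])$ and $h'>0>g'$. Constants may depend on $g$, $h$ and $T-t_0$.

\begin{lemma}\label{lip}
If $s<\frac12$ and $w_0=0$ in Lemma \ref{lin}, then $|w|\le C\|F\|_\infty\,\rho$.
\end{lemma}

\begin{proof}
The function $b=\min\{(h(t)-x)^+,\eps\}$ satisfies $|Ab|\le C\eps^{1-2s}$. For a small fixed $\eps$ we therefore have $\cH b\ge\frac12\min h'>0$ in $D=\Omega\cap\{h(t)-x<\eps\}$. Outside $D$, either $w=0$, or $b=\eps$ and $|w|\le(T-t_0)\|F\|_\infty$. Lemma \ref{mp} gives $|w|\le C\|F\|_\infty b$. The left boundary is treated in the same way.
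\end{proof}

Set
\[
m=\max\{1,2s\},\qquad\sigma_*=\begin{cases}s,&s\ge\frac12,\\1,&s<\frac12.\end{cases}
\]
For $0<\sigma<1$, let $\cC^\sigma$ be the Banach space of functions on $[t_0,T]\times\R$ that vanish for $x\notin\cO_t$ and are $\sigma$-H\"older continuous for the distance $|x-x'|+|t-t'|^{1/m}$. Let $\bX^\sigma=\{w\in\cC^\sigma:w(t_0)=0\}$.

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood-Paley projections in $x$, and let $\bY^\sigma=L^\infty(t_0,T;B^{\sigma-2s}_{\infty,\infty}(\R))$, with norm
\[
\|F\|_{\bY^\sigma}=\sup_{j\ge0}2^{j(\sigma-2s)}\|\Delta_jF\|_{L^\infty((t_0,T)\times\R)}.
\]
We recall the following standard facts \cite[Chapter 2]{BCD}.
\begin{itemize}
\item $L^\infty\subset\bY^\sigma$ if $\sigma\le2s$, and $L^\infty_tC_x^\beta\subset\bY^\sigma$ if $\sigma\le2s+\beta$.
\item $A:L^\infty_tC^\sigma_x\to\bY^\sigma$ is bounded, and so is $\partial_x$ if $s\ge\frac12$.
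\item Functions in $L^\infty_tC_x^2$ are multipliers on $L^\infty_tC_x^\sigma$ and on $\bY^\sigma$.
\end{itemize}

\begin{proposition}[Schauder estimate]\label{schauder}
Let $0<\sigma<\sigma_*$. For every $F\in\bY^\sigma$ there is a unique $w=SF\in\bX^\sigma$ with $\cH w=F$ in $\Omega$. The operator $S:\bY^\sigma\to\bX^\sigma$ is bounded.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{mp}. Let $\|F\|_{\bY^\sigma}=1$ and $F_j=\Delta_jF$, so that $|F_j|\le2^{j(2s-\sigma)}$. Let $w_j$ be given by Lemma \ref{lin} with source $F_j$ and zero initial value, and let $U_j(t)=\int_{t_0}^tP_{t-r}F_j(r)\,dr$.

{\bf Step 1:} Size of $U_j$ and $w_j$.

For $j\ge1$ one has $\|P_t\Delta_jv\|_\infty\le Ce^{-c2^{2sj}t}\|\Delta_jv\|_\infty$ (see \cite{HK}). With Bernstein's inequalities and $\partial_tU_j=F_j-AU_j$, this gives, for all $j\ge0$,
\begin{equation}\label{Uj}
|U_j|+2^{-j}|\partial_xU_j|+2^{-2sj}|\partial_tU_j|\le C2^{-j\sigma}.
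\end{equation}
Now $\cH(w_j-U_j)=0$ in $\Omega$, and $w_j=0$ outside $\Omega$. Hence $|w_j|\le C2^{-j\sigma}$ by Lemma \ref{mp}. Use \eqref{bd2} with $\Lambda=2^{2sj}$ if $s\ge\frac12$, and Lemma \ref{lip} if $s<\frac12$. In both cases,
\begin{equation}\label{wj}
|w_j|\le C2^{-j\sigma}\min\{1,(2^j\rho)^{\sigma_*}\},\qquad|w_j|\le(t-t_0)2^{j(2s-\sigma)}.
\end{equation}

{\bf Step 2:} Increments of $w_j$.

Fix $z\in\R$ and $0\le k<T-t_0$. For $t\ge t_0+k$ write $\delta v(t,x)=v(t,x)-v(t-k,x+z)$, and put
\[
r=|z|+k^{1/m},\qquad\omega_j=2^{-j\sigma}\min\{1,(2^jr)^{\sigma_*}\}.
\]
Since $2^{2sj}k\le(2^jr)^m$ and $\sigma_*\le1\le m$, \eqref{Uj} gives $|\delta U_j|\le C\omega_j$. Let
\[
D=\{(t,x):t_0+k<t\le T,\ x\in\cO_t,\ x+z\in\cO_{t-k}\}.
\]
Then $|\delta w_j|\le C\omega_j$ outside $D$. For $t=t_0+k$ this follows from the second bound in \eqref{wj} and $|w_j|\le C2^{-j\sigma}$. In the remaining cases $\rho$ vanishes at one of the two points, so $\rho\le|z|+Ck\le Cr$ at both, and the first bound applies.

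In $D$ we have $\cH(\delta w_j-\delta U_j)=0$. Lemma \ref{mp} therefore gives $|\delta w_j|\le C\omega_j$ everywhere.

{\bf Step 3:} Summation.

The series $w=\sum w_j$ converges uniformly, and $\cH w=F$ in $\Omega$. Since $0<\sigma<\sigma_*$, we have $|\delta w|\le C\sum_j\omega_j\le Cr^\sigma$.
\end{proof}

\begin{lemma}[Regularity of the flux]\label{flux}
{\rm(i)} If $(2s-1)^+<\sigma<1$, then $J_\pm:\cC^\sigma\to C^{\beta_1}([t_0,T])$ is bounded for some $\beta_1=\beta_1(s,\sigma)\in(0,1)$.

{\rm(ii)} Let $2s<\sigma<1$, and let $\Phi\in C^1(\R;\mathbb C)$ satisfy $|\Phi'-1|\le\frac12$. For $v\in\cC^\sigma$, the function
\[
t\mapsto\int_{\cO_t}v(t,x)\,\Phi'(x)\big[\Phi(h(t))-\Phi(x)\big]^{-2s}dx
\]
has $C^\sigma$ norm at most $C\|v\|_{\cC^\sigma}$, with $C$ independent of $\Phi$. The same holds at the left boundary.
\end{lemma}

\begin{proof}
Let $\|v\|_{\cC^\sigma}=1$ and $t<t'$.

(i) We have $2sJ_+[v](t)=\int_0^\infty v(t,h(t)-y)y^{-2s}dy$, and the integrand vanishes for large $y$. For $0<\vartheta<1$,
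\[
|v(t,h(t)-y)-v(t',h(t')-y)|\le C\min\{y^\sigma,(t'-t)^{\sigma/m}\}\le Cy^{\sigma(1-\vartheta)}(t'-t)^{\sigma\vartheta/m}.
\]
Choose $\vartheta$ with $\sigma(1-\vartheta)>2s-1$, and take $\beta_1=\sigma\vartheta/m$.

(ii) Here $m=1$. For $x<h(t)$, the weight $q(t,x)$ that multiplies $v$ satisfies $|q|\le C(h(t)-x)^{-2s}$ and $|\partial_tq|\le C(h(t)-x)^{-1-2s}$. The increment of the integral is thus bounded by
\[
\int_{\cO_{t'}}|v(t')-v(t)||q(t')|\,dx+\int_{\cO_t}|v(t)||q(t')-q(t)|\,dx\le C(t'-t)^\sigma+C(t'-t)\int_{\cO_t}(h(t)-x)^{\sigma-1-2s}dx.
\]
The last integral is finite because $\sigma>2s$.
\end{proof}

\section{Free boundary problem}

We assume {\bf(F1)} and {\bf(F2)} from now on, and often write $f(u)$ for $f(t,x,u)$. A \emph{solution on $[t_0,T]$} is a triple with $u\ge0$ and $g(t_0)<h(t_0)$ that is continuous up to $t=t_0$ and satisfies the first four equations of \eqref{P} for $t_0<t\le T$. Its fronts are monotone, and \eqref{bd1} gives
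\begin{equation}\label{urho}
u\le C\rho^s/\sqrt{t-t_0},
\end{equation}
where $C$ depends only on $s,d,f,T-t_0$ and $\|u\|_\infty$. By dominated convergence, $J_\pm[u]$ is continuous on $(t_0,T]$. Hence $g,h\in C^1$ there, and Lemma \ref{bal} applies with equality. In particular,
\begin{equation}\label{cons}
\frac d{dt}E[u,g,h]=\int f(u)\,dx,\qquad\text{where }E[u,g,h]:=\int_\R u\,dx+\frac\kappa\mu(h-g).
\end{equation}

\subsection{Existence for continuous data}

\begin{lemma}\label{comp}
Let $(g_n,h_n)$ and $(g,h)$ be curves as at the start of Section 2, with $(g_n,h_n)\to(g,h)$ uniformly on $[t_0,T]$. Let $u_n\ge0$ be continuous and uniformly bounded, and let $u_n$ solve the first two equations of \eqref{P} with boundaries $g_n,h_n$. Then a subsequence converges locally uniformly in $(t_0,T]\times\R$ to a solution $u$ of these two equations with boundaries $g,h$. The corresponding fluxes converge in $L^1(t_0,T)$, and $J_\pm[u]$ is continuous on $(t_0,T]$.
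\end{lemma}

\begin{proof}
The interior estimate gives compactness in $\Omega$. The bound \eqref{urho} holds uniformly in $n$, so it gives convergence up to the lateral boundary. It also dominates the flux integrands by $Cy^{-s}(t-t_0)^{-1/2}$, where $y$ is the distance to the front.
\end{proof}

\begin{proposition}\label{exist}
If $g_0<h_0$ and $u_0\in C_c(g_0,h_0)$ is nonnegative, then \eqref{P} has a solution on $[0,T]$ for every $T>0$.
\end{proposition}

\begin{proof}
We follow \cite[Section 4.1]{CDN1}. Let $M=e^{LT}\|u_0\|_\infty$, and replace $f$ by $f(t,x,\min\{u^+,M\})$. For given monotone curves starting from $g_0,h_0$, Picard iteration with \eqref{duh} yields a unique solution $u$ of the first two equations with $u(0)=u_0$. Lemma \ref{mp} gives $0\le u\le M$, so the truncation is inactive.

On the closed convex set of such curves with $h(T)-g(T)\le R$, consider the map
\[
(g,h)\mapsto\Big(g_0-\mu\int_0^tJ_-[u]\,dr,\ h_0+\mu\int_0^tJ_+[u]\,dr\Big).
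\]
By \eqref{urho}, $0\le J_\pm[u]\le CR^{1-s}t^{-1/2}$ with $C$ independent of $R$. For large $R$ the map therefore sends this set into a compact subset of itself. It is continuous by Lemma \ref{comp}, the last assertion of Lemma \ref{lin}, and uniqueness for given curves. Schauder's fixed point theorem completes the proof.
\end{proof}

\subsection{Uniqueness and continuous dependence}

\begin{lemma}\label{contr}
Let $(u_i,g_i,h_i)$, $i=1,2$, be solutions on $[t_0,T]$. Suppose that $f(t,x,a)-f(t,x,b)\le\Lambda(a-b)$ for $0\le b\le a\le\max_i\|u_i\|_\infty$, with $\Lambda\ge0$. Then $\cE(t)\le e^{\Lambda(t-t_0)}\cE(t_0)$, with $\cE$ as in \eqref{excess}.
\end{lemma}

\begin{proof}
Let $\underline u=\min\{u_1,u_2\}$, $\underline g=\max\{g_1,g_2\}$ and $\underline h=\min\{h_1,h_2\}$. We claim that
\begin{equation}\label{Emin}
\frac d{dt}E[\underline u,\underline g,\underline h]\ge\int f(\underline u)\,dx.
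\end{equation}
The function $\underline h-\underline g$ is nondecreasing. While it is nonpositive, $\underline u=0$ and the claim is clear. So consider the times at which $\underline g<\underline h$.

Between these two curves, $v=u_1-u_2$ satisfies Kato's inequality $\cH v^+\le1_{\{v>0\}}(f(u_1)-f(u_2))$. To see this, mollify $v$, use $\cH j(v_\eps)\le j'(v_\eps)\cH v_\eps$ for smooth convex $j$, let $\eps\to0$, and then let $j$ approximate the positive part. As $\underline u=u_1-v^+$, we obtain $\cH\underline u\ge f(\underline u)$. By \eqref{urho}, Lemma \ref{bal} applies between $\underline g$ and $\underline h$, and gives
\[
\frac d{dt}\int\underline u\,dx\ge\int f(\underline u)\,dx-\kappa\big(J_+[\underline u]+J_-[\underline u]\big),
\]
where the fluxes refer to $\underline g$ and $\underline h$. For almost every $t$ there is an index $i$ with $\underline h(t)=h_i(t)$ and $\underline h'(t)=h_i'(t)$. Since $u_i\ge\underline u$, this yields $\underline h'\ge\mu J_+[\underline u]$. Likewise $-\underline g'\ge\mu J_-[\underline u]$, and \eqref{Emin} follows.

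Finally, $\cE=E[u_1,g_1,h_1]-E[\underline u,\underline g,\underline h]$. By \eqref{cons} and \eqref{Emin},
\[
\cE'\le\int\big(f(u_1)-f(\underline u)\big)dx\le\Lambda\cE.\qedhere
\]
\end{proof}

\begin{lemma}\label{apriori}
Every solution of \eqref{P} satisfies
\begin{gather}
u(t)\le e^{Lt}P_tu_0,\qquad\lim_{t\to0}\|u(t)-P_tu_0\|_{L^1}=0,\label{ap1}\\
h(t)-h_0+g_0-g(t)\le Ct^{1/(1+2s)}\quad\text{for }t\le T,\label{ap2}
\end{gather}
where $C$ depends only on $s,d,\mu,L,T$ and the total mass $u_0(\R)$.
\end{lemma}

\begin{proof}
Lemma \ref{mp} gives $u(t)\le e^{L(t-r)}P_{t-r}u(r)$ for $0<r<t$. Letting $r\to0$ gives the first assertion. Consequently
\[
\|e^{Lt}P_tu_0-u(t)\|_{L^1}=e^{Lt}u_0(\R)-\int u(t)\,dx\to0.
\]

For $\delta>0$, take $\psi$ smooth and nondecreasing, with $\psi=0$ on $(-\infty,h_0]$, $\psi=1$ on $[h_0+\delta,\infty)$ and $|A\psi|\le C\delta^{-2s}$. The last term in \eqref{balance} is nonpositive, and it is at most $-\frac\kappa\mu h'$ when $h\ge h_0+\delta$. Hence
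\[
\frac d{dt}\Big[\int u\psi\,dx+\frac\kappa\mu(h-h_0-\delta)^+\Big]\le(L+C\delta^{-2s})\int u\,dx.
\]
The bracket tends to $0$ as $t\to0$. Thus $h(t)-h_0\le\delta+C(1+\delta^{-2s})t$, and we choose $\delta=t^{1/(1+2s)}$. The same argument applies to $g$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\

{\bf Step 1:} The estimate for $\cE$, and uniqueness.

By \eqref{ap1}, we have $\limsup_{r\to0}\cE(r)\le\cE(0)$, because $\int(P_r\nu)^+dx\le\nu^+(\R)$ for every signed measure $\nu$. In case (a), \eqref{ap1} also gives $u_i\le e^{LT}\|u_i(0)\|_\infty$. Apply Lemma \ref{contr} on $[r,T]$ and let $r\to0$. This proves the estimate, and uniqueness follows by exchanging the two solutions. It remains to construct a solution on an arbitrary interval $[0,T]$.

{\bf Step 2:} Existence in cases (a) and (b).

Let $u_0^n$ be a mollification of $u_0$ supported in $(g_0-\frac1n,h_0+\frac1n)$. Let $(u_n,g_n,h_n)$ be the solution of Proposition \ref{exist} with this initial range and this initial function. Since $u_0^n\to u_0$ in $L^1$, and $\|u_0^n\|_\infty\le\|u_0\|_\infty$ in case (a), Step 1 shows that the sequence is Cauchy in $C([0,T];L^1\times\R^2)$. By \eqref{ap1}, $u_n\le Ct^{-1/(2s)}$. Lemma \ref{comp} on intervals $[r,T]$, $r>0$, shows that the limit is a solution.

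{\bf Step 3:} Existence in case (c).

We use the same approximations. By \eqref{ap2}, $g_n$ and $h_n$ are bounded and equicontinuous at $t=0$. By \eqref{ap1} and \eqref{urho}, they are uniformly Lipschitz on each $[r,T]$. So a subsequence converges uniformly to a pair $(g,h)$.

Conditions {\bf(F4)} and \eqref{ap1} give $\int|f(u_n)|\,dx\le C(1+t^{-(p-1)/(2s)})$. The last term in \eqref{balance} is bounded in absolute value by $\frac\kappa\mu\|\psi\|_\infty(h_n'-g_n')$. Therefore, for every $\psi$ as in Lemma \ref{bal},
\begin{equation}\label{trace}
\Big|\int u_n(t)\psi\,dx-\int u_0^n\psi\,dx\Big|\le C_\psi\big(t^{1/(1+2s)}+t^{1-(p-1)/(2s)}\big),
\end{equation}
uniformly in $n$. Taking $\psi=1$ and using $u_n\le Ct^{-1/(2s)}$, we see that $g(t)<h(t)$ for $t>0$. Lemma \ref{comp} and a diagonal argument give a limit that satisfies the first four equations of \eqref{P}. It attains the initial value $u_0$ by \eqref{trace}. \qed

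\begin{remark}[Sharpness]\label{R1}
(i) Suppose that $|f|\le Lu$, and that the first four equations of \eqref{P} hold for $t>0$. Then $|E'|\le LE$ by \eqref{cons}, so the mass is bounded near $t=0$. By \eqref{balance}, $\int u\psi\,dx$ has bounded variation there. Hence $u(t)$ converges weakly to a finite measure on $[g(0^+),h(0^+)]$, and case (c) accounts for all nonzero nonnegative solutions.

(ii) If $f=u-u^p$ with $p\ge1+2s$, there is no solution with $u_0=\delta_0$. Indeed, \eqref{cons} would give $\int_0^1\!\int u^p<\infty$. But \eqref{ap1} gives $\int_{|x|<t^{1/(2s)}}u\,dx\ge c>0$ for small $t$, so $\int u^p\,dx\ge c^p(2t^{1/(2s)})^{1-p}$, which is not integrable. This is the phenomenon found in \cite{BF} for the heat equation.

(iii) If $g_0=h_0$, then $(h-g)'\ge\frac\mu s(h-g)^{-2s}\int u\,dx$ gives $h-g\ge ct^{1/(1+2s)}$ for small $t$. So \eqref{ap2} is sharp, and Theorem \ref{T2} does not extend to $t=0$.
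\end{remark}

\section{Analyticity of the free boundaries}

In this section $(u,g,h)$ is a fixed solution of \eqref{P}.

\subsection{Preliminary regularity}

\begin{lemma}\label{prelim}
We have $u>0$ in $\Omega_\infty$ and $h'>0>g'$. On every interval $[t_0,T]\subset(0,\infty)$ we have $u\in\cC^\sigma$ whenever $\sigma<\sigma_*$ and $\sigma\le2s$. If $f$ is smooth, this holds for all $\sigma<\sigma_*$.
\end{lemma}

\begin{proof}
On $[r,T]$ we have $|f(u)|\le\Lambda u$ for some $\Lambda$. Lemma \ref{mp} then gives $u(t)\ge e^{-\Lambda(t-r)}P^{\cO_r}_{t-r}u(r)$. Since $u(r)\not\equiv0$ for small $r$, the same is true for all $r>0$. Every $(t,x)\in\Omega_\infty$ has $x\in\cO_r$ for some $r\in(0,t)$, so $u(t,x)>0$. The signs of $g'$ and $h'$ follow.

Let $\chi(t)$ be smooth, with $\chi(t_0/2)=0$ and $\chi=1$ on $[t_0,T]$. On $[t_0/2,T]$ we have $\chi u=S(\chi f(u)+\chi'u)$, where the source is bounded. Proposition \ref{schauder} gives the second assertion. If $f$ is smooth and $u\in\cC^\alpha$ on $[t_0/2,T]$, the source belongs to $L^\infty_tC^\alpha_x$, and we may take any $\sigma<\sigma_*$ with $\sigma\le\alpha+2s$. Finitely many repetitions give the last assertion.
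\end{proof}

Together with Lemma \ref{flux}(i), this proves Theorem \ref{T2}(i). For the rest of the section $f$ is smooth or analytic, and \emph{regular} means $C^\infty$ or real analytic accordingly.

\subsection{The transformed problem}
Fix $0<t_0<T$ and $I=[t_0,T]$. Let $K$ be a compact interval containing $\overline\cO_T$ in its interior, and let $\zeta\in C_c^\infty({\rm int}\,K)$ equal $1$ near $\overline\cO_T$. We choose exponents as follows.
\begin{itemize}
\item If $s\ge\frac12$, take $\sigma\in(2s-1,s)$, $\beta_1$ from Lemma \ref{flux}(i), and $0<\beta<\min\{\beta_1,\sigma/m\}$.
\item If $s<\frac12$, take $\sigma\in(2s,1)$, $\beta_1=\sigma$ and $\beta=\sigma-2s$.
\end{itemize}
By Lemmas \ref{prelim} and \ref{flux}, in both cases
\begin{equation}\label{exps}
u\in\cC^\sigma,\qquad g',h'\in C^{\beta_1}(I),\qquad0<\beta<\beta_1,\qquad\sigma-2s\le\beta<\sigma/m.
\end{equation}
Let $\bZ^\beta=\{\phi=(\phi_-,\phi_+)\in C^\beta(I;\R^2):\phi(t_0)=0\}$. Choose $\chi_1,\chi_2\in C^\infty(I)$ vanishing near $t_0$, with $\chi_1(T)=1$ and $\chi_2(T)=0$. Take $\chi_2\equiv0$ if $s\ge\frac12$. For small $(\lambda,\phi,w)\in\R^2\times\bZ^\beta\times\bX^\sigma$ put
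\[
\theta(t)=t+\lambda_1\chi_1(t)+\lambda_2\chi_2(t),\qquad\tilde g=g+\int_{t_0}^t\phi_-,\qquad\tilde h=h+\int_{t_0}^t\phi_+,\qquad v=u+w.
\]
Below we define an increasing map $\Phi(t,\cdot)$ that sends $\overline\cO_t$ onto $[\tilde g(t),\tilde h(t)]$. We then define a new triple by
\begin{equation}\label{hat}
\hat g(\theta(t))=\tilde g(t),\qquad\hat h(\theta(t))=\tilde h(t),\qquad\hat u(\theta(t),\Phi(t,x))=v(t,x)\ \text{ for }x\in\overline\cO_t,
\end{equation}
with $\hat u=0$ elsewhere. The first equation of \eqref{P} for $\hat u$ will take the form
\begin{equation}\label{veq}
\partial_tv+\cA v=\theta'f(\theta,\Phi,v)\quad\text{in }\Omega.
\end{equation}

\smallskip
\noindent{\it The case $s\ge\frac12$.} With $z=\frac{x-g(t)}{h(t)-g(t)}$ and $b=\lambda_2\chi_1(t)$, let
\[
\Phi(t,x)=\tilde g(t)+\big(\tilde h(t)-\tilde g(t)\big)\frac{(1+b)z}{1+bz}.
\]
This is a M\"obius map in $x$, with no pole in $K$ when $\lambda$ is small. (Affine maps would suffice for the fronts; the parameter $b$ serves to prove analyticity of $u$ in $x$.) It satisfies
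\begin{equation}\label{mob}
|\Phi(t,x)-\Phi(t,y)|^2=\Phi_x(t,x)\,\Phi_x(t,y)\,|x-y|^2.
\end{equation}
The function $\Phi_x^{1/2-s}$ is either constant in $x$ or a multiple of $|x-x_*|^{2s-1}$, so $A$ annihilates it away from the pole $x_*$. A change of variables therefore gives the Kelvin identity
\[
(A\varphi)\circ\Phi=\Phi_x^{-1/2-s}A\big(\Phi_x^{1/2-s}\,\varphi\circ\Phi\big)\quad\text{in }\cO_t,\quad\text{for }\varphi\in C_c^\infty(\tilde g(t),\tilde h(t)).
\]
We apply it to the test functions in the weak formulation. They are pulled back to functions that are $C^1$ in $t$ and smooth in $x$, which are admissible by density. We obtain \eqref{veq} with
\begin{equation}\label{A1}
\cA v=\theta'\,\Phi_x^{-1/2-s}A\big(\Phi_x^{1/2-s}v\big)-\frac{\Phi_t}{\Phi_x}\,\partial_xv.
\end{equation}

\smallskip
\noindent{\it The case $s<\frac12$.} Here $\Phi=\Phi(x)$ does not depend on $t$. Put
\[
\Phi(x)=x\ \text{ on }\overline\cO_{t_0},\qquad\Phi(g(t))=\tilde g(t),\quad\Phi(h(t))=\tilde h(t)\ \text{ for }t\in I,
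\]
and extend $\Phi$ as a $C^1$ function that is affine on each side of $\cO_T$. This is well defined because $h'>0>g'$. We have $\Phi'(h(t))=1+\phi_+(t)/h'(t)$, and similarly at $g(t)$. By \eqref{exps} and $\phi(t_0)=0$, the map $\phi\mapsto\Phi'-1$ is linear and bounded from $\bZ^\beta$ to $C^\beta(\R)$.

Since $\sigma>2s$, the function $A\hat u$ is continuous, and the change of variables can be made pointwise. It gives \eqref{veq} with
\begin{equation}\label{A2}
\cA v=\kappa\theta'\!\int_\R\frac{v(t,x)-v(t,x+y)}{|y|^{1+2s}}\,a(x,y)\,dy,\quad a(x,y)=\Phi'(x+y)\Big(\int_0^1\Phi'(x+ry)\,dr\Big)^{-1-2s}.
\end{equation}

\smallskip
In both cases, $\theta(t)=t$, $\Phi(t,x)=x$ and $\cA=A$ when $(\lambda,\phi)=0$. Since $\cH u=f(u)$, equation \eqref{veq} and the free boundary conditions for the triple \eqref{hat} are equivalent to
\begin{equation}\label{sys}
w=S\cR(\lambda,\phi,w),\qquad\phi=\cN(\lambda,\phi,w),
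\end{equation}
where $\cN=(\cN_-,\cN_+)$ and
\begin{align*}
\cR&=\zeta\,\big[Av-\cA v+\theta'f(\theta,\Phi,v)-f(t,x,u)\big],\\
\cN_+&=\frac{\mu\theta'}{2s}\int_{\cO_t}\frac{v\,\Phi_x\,dx}{[\tilde h(t)-\Phi]^{2s}}-h',\qquad
\cN_-=-\frac{\mu\theta'}{2s}\int_{\cO_t}\frac{v\,\Phi_x\,dx}{[\Phi-\tilde g(t)]^{2s}}-g'.
\end{align*}
Both $\cR$ and $\cN$ vanish at the origin.

\begin{lemma}\label{reg}
Near the origin of $\R^2\times\bZ^\beta\times\bX^\sigma$, the map $\cR$ is regular with values in $\bY^\sigma$, and the map $\cN$ is real analytic with values in $\bZ^{\beta_1}$.
\end{lemma}

\begin{proof}
We use a standard consequence of Cauchy's formula: a locally bounded map from an open subset of a complex Banach space into a H\"older space is holomorphic if all its point evaluations are.

{\bf Step 1:} The reaction term.

By \eqref{exps}, $(\theta,\Phi,v)$ depends analytically on $(\lambda,\phi,w)$ in $C^\beta(I\times K;\R^3)$. Composition with $f$ is regular on this space. For smooth $f$ this follows from Taylor's formula. For analytic $f$ it follows by extending $f$ holomorphically near the compact range of $(t,x,u)$. Multiplication by $\zeta$ maps $C^\beta(I\times K)$ into $\bY^\sigma$, because $\beta\ge\sigma-2s$.

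{\bf Step 2:} The diffusion term.

Let $s\ge\frac12$. The functions $\Phi_t$ and $\Phi_x$ depend analytically on $(\lambda,\phi)$ in the Banach algebra $L^\infty(I;C^2(K))$, and $\Phi_x$ is close to $1$. Hence the coefficients in \eqref{A1} are analytic with values in this algebra. The facts listed before Proposition \ref{schauder} show that $\zeta\cA v$ is analytic with values in $\bY^\sigma$.

Let $s<\frac12$. The function $a$ in \eqref{A2} depends analytically on $\phi$ in the Banach algebra with norm $\|a\|=\sup_y\|a(\cdot,y)\|_{C^\beta(\R)}$. The integral in \eqref{A2} is bilinear in $(a,v)$, and it is bounded by $C\|a\|\|v\|_{\cC^\sigma}$. When $x$ is shifted by $k$, it changes by at most
\[
C\|a\|\|v\|_{\cC^\sigma}\int_\R\frac{\min\{|k|,|y|\}^\sigma+|k|^\beta\min\{1,|y|\}^\sigma}{|y|^{1+2s}}\,dy\le C\|a\|\|v\|_{\cC^\sigma}|k|^\beta,
\]
because $\beta=\sigma-2s>0$. So $\cA v$ is analytic with values in $L^\infty_tC_x^\beta\subset\bY^\sigma$.

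{\bf Step 3:} The fluxes.

If $s\ge\frac12$, then \eqref{mob} gives
\[
\cN_+=\mu J_+[qv]-h',\qquad q=\theta'\,\Phi_x(t,x)^{1-s}\,\Phi_x(t,h(t))^{-s}.
\]
The factor $q$ is analytic with values in $C^1(I\times K)$, so Lemma \ref{flux}(i) applies. If $s<\frac12$, Lemma \ref{flux}(ii) shows that $\cN_+$ is bounded in $C^{\beta_1}(I)$ for small complex $(\lambda,\phi,w)$, and its point evaluations are holomorphic. The component $\cN_-$ is treated in the same way.

Finally, at $t=t_0$ we have $\theta'=1$, $v=u$, and $\Phi=x$ on $\overline\cO_{t_0}$. Hence $\cN$ vanishes at $t_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(ii) and (iii)}
We solve \eqref{sys} by two applications of the smooth or analytic implicit function theorem \cite[\S15]{De}.

{\bf Step 1:} The equation for $w$.

The derivative of $w\mapsto w-S\cR(0,0,w)$ at $0$ is $w\mapsto w-S(f_u(t,x,u)w)$. It is a compact perturbation of the identity, because $\bX^\sigma$ embeds compactly into $C^\beta(I\times K)$ by \eqref{exps}. It is injective by Lemma \ref{mp}, and hence invertible. So near the origin the first equation in \eqref{sys} has a unique small solution $w=W(\lambda,\phi)$, and $W$ is regular. Set
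\[
\cM(\lambda,\phi)=\cN(\lambda,\phi,W(\lambda,\phi)),\qquad\cK=D_\phi\cM(0,0).
\]
By Lemma \ref{reg}, $\cK$ is bounded from $\bZ^\beta$ to $\bZ^{\beta_1}$. Thus it is compact on $\bZ^\beta$.

{\bf Step 2:} If $\phi=0$ on $[t_0,\tau]$, then $\cK\phi=0$ on $[t_0,\tau]$.

Let $\lambda=0$ and let such a $\phi$ be small. For $t\le\tau$ the map $\Phi(t,\cdot)$ is the identity on $\overline\cO_t$, so $\hat u=v$ at these times. Hence $v=u+W(0,\phi)$ and $u$ solve the same equation in $\Omega\cap\{t\le\tau\}$, with the same data. Lemma \ref{mp} gives $v=u$ there, and therefore $\cM(0,\phi)=0$ on $[t_0,\tau]$. Differentiating along the line through $\phi$ proves the claim.

{\bf Step 3:} The equation for $\phi$.

We show that ${\rm Id}-\cK$ is injective. Suppose that $\phi=\cK\phi$, so that $\phi\in\bZ^{\beta_1}$, and that $\phi=0$ on $[t_0,\tau]$ with $t_0\le\tau<T$. Let $\tau'=\min\{\tau+\eps,T\}$ and $\bar\phi(t)=\phi(\min\{t,\tau'\})$. By Step 2, $\phi=\cK\bar\phi$ on $[t_0,\tau']$. Hence, for $\eps\le1$,
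\[
[\phi]_{C^{\beta_1}([t_0,\tau'])}\le C\|\bar\phi\|_{C^\beta(I)}\le C\eps^{\beta_1-\beta}[\phi]_{C^{\beta_1}([t_0,\tau'])}.
\]
For a small $\eps$ independent of $\tau$, this forces $\phi=0$ on $[t_0,\tau']$. Starting from $\tau=t_0$ and iterating, we get $\phi=0$.

By compactness, ${\rm Id}-\cK$ is invertible on $\bZ^\beta$. So for small $\lambda$ the system \eqref{sys} has a small solution $(\phi,w)$ that depends regularly on $\lambda$.

{\bf Step 4:} Identification of this solution.

The triple \eqref{hat} satisfies the first four equations of \eqref{P} on $(t_0,\theta(T)]$, and it equals $(u,g,h)$ at time $t_0$. Since $|f(\hat u)|\le C|\hat u|$, Lemma \ref{mp} gives $\hat u\ge0$. By Lemma \ref{contr}, $(\hat u,\hat g,\hat h)=(u,g,h)$ on $[t_0,\theta(T)]$. As $\theta(T)=T+\lambda_1$, we obtain
\[
g(T+\lambda_1)=g(T)+\int_{t_0}^T\phi_-\,dt,\qquad h(T+\lambda_1)=h(T)+\int_{t_0}^T\phi_+\,dt.
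\]
The right-hand sides are regular in $\lambda$, and $T>0$ is arbitrary. This proves that $g$ and $h$ are regular in $(0,\infty)$.

{\bf Step 5:} Analyticity of $u$.

Let $f$ be analytic and fix $x\in\cO_T$. By Step 4,
\begin{equation}\label{uan}
u\big(T+\lambda_1,\Phi(T,x)\big)=u(T,x)+w(T,x)
\end{equation}
is an analytic function of $\lambda$.

If $s\ge\frac12$, the map $\lambda\mapsto(T+\lambda_1,\Phi(T,x))$ is analytic. It is a local diffeomorphism, because $\partial_{\lambda_2}\Phi(T,x)=(h(T)-g(T))z(1-z)>0$ at $\lambda=0$. So $u$ is analytic near $(T,x)$.

If $s<\frac12$, first choose $t_0$ so close to $T$ that $x\in\cO_{t_0}$. Then $\Phi(x)=x$, and \eqref{uan} gives analyticity in $t$. Next suppose that $x>h_0$, so that $x=h(\tau)$ for some $\tau\in(0,T)$. Choose instead $t_0<\tau$, $\chi_1(\tau)=0$ and $\chi_2(\tau)=1$. Then $\Phi(x)=h(\theta(\tau))=h(\tau+\lambda_2)$, so $u(T+\lambda_1,h(\tau+\lambda_2))$ is analytic in $\lambda$. Since $h$ is analytic and $h'>0$, $u$ is analytic near $(T,x)$. The case $x<g_0$ is symmetric. \qed

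\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{contr} the two solutions agree at all later times. By analyticity their fronts agree on $(0,\infty)$. For each $x$, the set $\{t>0:x\in\cO_t\}$ is empty or an unbounded interval. Both densities are analytic in $t$ on this interval, so they agree on it.
\end{proof}

\begin{remark}\label{R2}
For $s<\frac12$, the density need not be analytic inside the initial range. Take $f=0$, $u_0=\delta_0$ and $[g_0,h_0]=[-1,1]$, and let $p_t$ be the kernel of $P_t$. The equality \eqref{balance}, extended by linearity to $\psi=e^{-i\xi x}$, gives
\[
u(t)=p_t-\int_0^tP_{t-r}k(r)\,dr,\qquad k(r,y)=\kappa\,1_{\{y\notin\cO_r\}}\int\frac{u(r,x)\,dx}{|x-y|^{1+2s}}.
\]
Here $k\ge0$ vanishes for $|y|<1$ and has total mass at most $1$. Rotate the contour in $p_t(y)=\frac1\pi{\rm Re}\int_0^\infty e^{i|y|\xi-d\,t\,\xi^{2s}}d\xi$ to the imaginary axis. This gives $|p_t^{(n)}(y)|\le n!\,|y|^{-n-1}$ for all $t>0$, so the integral term is analytic in $x\in(-1,1)$. On the other hand,
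\[
|p_t^{(2n)}(0)|=\frac1{2\pi s}\,\Gamma\Big(\frac{2n+1}{2s}\Big)(d\,t)^{-\frac{2n+1}{2s}}
\]
grows faster than $C^n(2n)!$ for every $C$. Thus $u(t,\cdot)$ is not analytic at $x=0$ for any $t>0$.
\end{remark}

\section{Boundary behaviour}

We now prove Theorem \ref{T3}, using barriers of the type found in \cite{FR2,FRS,Ku}. Since $u$ is positive and continuous in $\Omega_\infty$, it suffices to work near one front, say $x=h(t)$. It also suffices to obtain the bounds on the second half of every sufficiently short interval $[t_0,T]\subset(0,\infty)$. Let $\chi(t)\in[0,1]$ be smooth, with $\chi(t_0)=0$ and $\chi=1$ on that half.

In the variable $y=h(t)-x$ we have $\cH=\partial_t+h'(t)\partial_y+A$. For $0<p<2s$ and $y>0$ we use the classical formula
\begin{equation}\label{power}
Ay_+^p=a_p\,y^{p-2s},\qquad a_p=\frac d\pi\,\Gamma(1+p)\,\Gamma(2s-p)\sin\big(\pi(s-p)\big).
\end{equation}
Thus $a_s=0$ and $a_p<0$ for $p>s$. When $s=\frac12$, $a_p=d\,p\cot(\pi p)$.

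Fix $r>0$ with $2r<\min\{1,h(t_0)-g(t_0)\}$. Let $\zeta(y)\in[0,1]$ be smooth, equal to $1$ for $y\le r$ and to $0$ for $y\ge2r$. Replacing $y_+^p$ by $\zeta y_+^p$ changes \eqref{power} by a bounded term on $(0,r/2)$, locally uniformly in $p$.

\begin{lemma}\label{half}
Let $s=\frac12$ and write $\gamma_t=\gamma(h'(t))$. If $T-t_0$ is small, there are $p\in(\max\gamma_t,1)$ and a continuous function $b_0(t,y)$, vanishing for $y\le0$ and for $y\ge2r$, such that $b_0\ge\zeta y_+^p$ and, uniformly in $t\in[t_0,T]$ as $y\to0^+$,
\[
b_0/y^{\gamma_t}\to1,\qquad\cH b_0=o(y^{p-1}),\qquad\cH(\zeta y_+^p)\le-cy^{p-1}\ \text{ with }c>0.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{T2}(i), $\gamma_t$ is $C^\beta$ in $t$. On a short interval we may therefore choose
\[
\max\gamma_t<p<q<\min\{1,\min\gamma_t+\beta\}.
\]
The expression $h'(t)+d\cot(\pi p)$ is decreasing in $p\in(0,1)$ and vanishes at $p=\gamma_t$. By \eqref{power}, this gives the last assertion, and also $(h'\partial_y+A)(\zeta y_+^{\gamma_t})=O(1)$.

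Extend $\gamma_t$ by constants outside $[t_0,T]$. With a nonnegative mollifier $\eta$, put $G(t,y)=\int\gamma_{t-y\tau}\,\eta(\tau)\,d\tau$. Then $G<p$, and
\[
|G-\gamma_t|+y|G_t|+y|G_y|+y^2|G_{yy}|\le Cy^\beta.
\]
Let $b_0=\zeta y_+^{G}$ and $e=b_0-\zeta y_+^{\gamma_t}$. Then $b_0\ge\zeta y_+^p$ and $b_0/y^{\gamma_t}\to1$. Moreover, $|\partial_tb_0|\le Cy^{q-1}$ and $|\partial_y^ke|\le Cy^{q-k}$ for $k=0,1,2$. Splitting the singular integral at distance $y/2$, we find
\[
|Ae|\le Cy^{q-1}+C\int_{|z|>y/2}\frac{y^q+|y+z|^q}{z^2}\,dz\le Cy^{q-1}.
\]
Hence $\cH b_0=O(y^{q-1})=o(y^{p-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $0<\eps<r/2$ let $D_\eps=\{t_0<t\le T,\ 0<y<\eps\}$.

{\bf Step 1:} The upper bound.

The function $\chi u$ vanishes at $t_0$, and $\cH(\chi u)$ is bounded in $\Omega$. The bound follows from \eqref{bd1} if $s>\frac12$, and from Lemma \ref{lip} if $s<\frac12$.

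If $s=\frac12$, let $\overline b=b_0-\frac12\zeta y_+^p+1-\zeta\ge0$. By Lemma \ref{half}, $\cH\overline b\ge1$ in $D_\eps$ for small $\eps$. Also $\overline b$ has a positive lower bound on $\{y\ge\eps\}$. Lemma \ref{mp} gives $\chi u\le C\overline b$, as required.

{\bf Step 2:} The lower bound.

Define
\[
\underline b=\begin{cases}\zeta\,(y_+^s+y_+^p)\ \text{ with }s<p<3s-1,&s>\frac12,\\ b_0+\zeta y_+^p\ \text{ with }b_0,p\text{ from Lemma \ref{half}},&s=\frac12,\\ \zeta y_+,&s<\frac12.\end{cases}
\]
In each case $\underline b$ is comparable to $y^{\gamma(h'(t))}$ near $y=0$, and $\cH\underline b\le C$ in $D_\eps$ for small $\eps$. For $s>\frac12$, the negative term $a_py^{p-2s}$ dominates the drift term $O(y^{s-1})$. For $s=\frac12$ we use Lemma \ref{half}. For $s<\frac12$, $\underline b$ is Lipschitz and bounded, so $\cH\underline b$ is bounded.

Let $\psi(y)\gneqq0$ be smooth and supported in $[r,2r]$. Then $\cH\psi=A\psi\le-c<0$ in $D_\eps$. Choose $\Lambda$ with $f(u)\ge-\Lambda u$ on $[t_0,T]$. For large $M$, the function $b=\chi\underline b+M\psi$ satisfies $\cH b+\Lambda b\le0$ in $D_\eps$.

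Outside $D_\eps$, $b$ is nonzero only on the compact set $\{t_0\le t\le T,\ \eps\le y\le2r\}$, where $u$ is positive. So for small $\delta>0$ we have $\delta b\le u$ outside $D_\eps$, and $\cH(\delta b-u)\le\Lambda|\delta b-u|$ in $D_\eps$. Lemma \ref{mp} gives $u\ge\delta b\ge\delta\chi\underline b$, which completes the proof.
\end{proof}

\end{document}
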